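\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[title]{appendix}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\Y}{\mathcal Y}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Convergence of populations with non-monotone growth\\ in river networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the river network model of Jin, Peng and Shi, every population converges to a steady state if the per capita growth rate decreases with density on all branches. We determine on which connected parts of a network this assumption can be dropped. On an arbitrary tree, and for $C^2$ growth terms, it can be dropped on a subtree if and only if that subtree has at most two junctions. With three junctions we construct a smooth growth rate for which a persistent population never converges, although the equation has a Lyapunov functional. Convergence can also fail on every network with a cycle. Hence it holds for all such growth terms exactly on the trees with at most two junctions.
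\end{abstract}

\section{Introduction}

A population in a river must reproduce fast enough to make up for the individuals carried away by the current. Reaction-diffusion-advection equations describe this balance in a single channel \cite{SG}, and metric graphs allow one to include tributaries and confluences \cite{R,SCA,V}. Two questions are basic for such models: does the population persist, and does its spatial distribution settle down?

Jin, Peng and Shi \cite{JPS} answered both questions for finite trees on which the per capita growth rate decreases with density. By their Theorem 3.3, all solutions tend to zero if the principal eigenvalue $\lambda^*$ is nonpositive, and all nonzero solutions tend to a unique positive steady state otherwise. Logistic growth has also been analyzed on unbounded networks \cite{DLPZ} and, without flow, on general compact graphs \cite{MP}. However, mate limitation, group defense and predation make the growth rate increase over some range of densities. Such Allee effects have been studied in a single channel \cite{WSW} and for fronts on unbounded graphs \cite{MJ}. There may then be many steady states, and comparison arguments no longer identify a limit.

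On an interval, bounded solutions converge for every smooth nonlinearity, by the theorems of Zelenyak \cite{Z} and Matano \cite{M}. Hale and Raugel \cite{HR} extended this to gradient-like systems whose linearizations have kernels of dimension at most one, and the method of Simon \cite{S} applies to analytic nonlinearities. In two or more space dimensions there are smooth counterexamples, due to Pol\'a\v cik and Rybakowski \cite{PR} and Pol\'a\v cik and Simondon \cite{PS}. These results do not decide the question for networks, which are one-dimensional but admit multiple eigenvalues as soon as there is one junction.

Our aim is to find the exact condition. We show that the convergence assertion of \cite{JPS} remains true on every tree when the growth rate is arbitrary on a subtree with at most two junctions. We also show that it fails for every subtree with three or more junctions, whatever the lengths, flow velocities and boundary conditions. The positive result requires two derivatives of the growth term with respect to density, whereas \cite{JPS} requires Lipschitz continuity.

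Several earlier ideas enter the proofs. The symmetric form of the equation comes from \cite{JPS}, and our treatment of a one-dimensional kernel follows \cite{Z,HR}. For larger kernels we use an $L^1$ estimate related to the Lyapunov functionals of Novick-Cohen and Pego \cite{NP}. As in \cite{PR,PS}, the counterexamples lie on center manifolds, and the example on a cycle without circulation is modeled on those papers. On a tree, the reduced energies at our disposal are only sums of functions of one variable, so a different construction is needed. We obtain it from a control problem.

Section \ref{model} describes the model. Section \ref{conv} states the convergence theorem, and Section \ref{sharp} shows that its geometric hypothesis is optimal. Section \ref{disc} discusses the results. The proofs are in the appendices.

\section{Model}\label{model}

\subsection{The river network}

Let $G$ be a finite connected metric graph with vertices $e_i$ and edges $k_j\cong[0,l_j]$. Cycles are allowed. Put $d_{ij}=1$ if $e_i$ is the end $x_j=l_j$ of $k_j$, put $d_{ij}=-1$ if it is the end $x_j=0$, and put $d_{ij}=0$ otherwise. The vertices of valency one form the set $E_b$, and the others form $E_r$.

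A \emph{subnetwork} $S$ is a nonempty connected union of closed edges. A \emph{junction of $S$} is a vertex at which at least three edges \emph{of $S$} meet.

\begin{Definition}
A subnetwork $S$ is admissible if it has at most two junctions and none of its edges lies on a cycle of $G$.
\end{Definition}

For example, the main stem of a tree together with two paths branching from it is admissible, however many other tributaries join them.

\subsection{The population model}

The density $u$, with restriction $u_j$ to $k_j$, satisfies the problem {\bf (IBVP)} of \cite{JPS}:
\[
\begin{cases}
\partial_tu_j=D_j\partial_{x_j}^2u_j-v_j\partial_{x_j}u_j+f_j(x_j,u_j)u_j, & x_j\in(0,l_j),\ t>0,\\
\alpha_iu_j+\beta_id_{ij}\partial_{x_j}u_j=0, & \text{at } e_i\in E_b,\\
u\text{ is continuous},\quad \sum_jd_{ij}A_jD_j\partial_{x_j}u_j=0, & \text{at } e_i\in E_r,\\
u(\cdot,0)=u^0\in C(G),\quad u^0\ge0.
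\end{cases}
\]
Here $D_j$ is the diffusion rate, $v_j$ the flow velocity, $A_j$ the cross-sectional area and $f_j$ the per capita growth rate. The constants satisfy $\alpha_i,\beta_i\ge0$ and $\alpha_i+\beta_i>0$. Let $E_0$ be the set of hostile ends, where $\beta_i=0$. A function is called positive if it is positive on $G\setminus E_0$.

We write $g(x,u)=f(x,u)u$ and use the following assumptions.
\begin{enumerate}
\item[{\bf [H1]}] $D_j>0$, $A_j>0$ and $v_j\ge0$.
\item[{\bf [H2]}] Each $f_j$ is continuous, $f_j\le0$ for large $u$, and $g_j$ is Lipschitz continuous in $u$.
\item[{\bf [H3]}$_S$] On every edge not contained in $S$, $f_j$ is nonincreasing in $u$.
\item[{\bf [H4]}] $\partial_ug_j$ and $\partial_u^2g_j$ exist and are continuous on $[0,l_j]\times[0,\infty)$.
\end{enumerate}
Assumption {\bf [H1]} holds throughout. Under {\bf [H2]}, solutions are global, nonnegative and bounded. Assumption {\bf [H3]} of \cite{JPS} is that $f_j$ is decreasing on \emph{every} edge.

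The \emph{circulation} around an oriented cycle is the sum of $\pm v_jl_j/D_j$ over its edges, with signs given by their orientation. We say that $G$ has \emph{no circulation} if all these sums vanish. Every tree has this property. In this case the linearization at zero is self-adjoint (Appendix \ref{prelim}), and its largest eigenvalue $\lambda^*$ has a positive eigenfunction $\psi^*$.

\section{Convergence and population persistence}\label{conv}

Our first result places no monotonicity condition on an admissible part of the network. It is proved in Appendix \ref{proofconv}.

\begin{Theorem}\label{T1}
Let $G$ be a tree, or any network with no circulation, and let $S$ be an admissible subnetwork. Assume {\bf [H2]}, {\bf [H3]}$_S$ and {\bf [H4]}. Then every solution of {\bf (IBVP)} converges, in $C^1$ on each edge, to a steady state $u^\infty$. Moreover:
\begin{enumerate}
\item[{\rm(i)}] If $\lambda^*\le0$ and $f(x,u)<f(x,0)$ for $u>0$, then $u^\infty=0$.
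\item[{\rm(ii)}] If $\lambda^*>0$ and $u^0\not\equiv0$, then $u^\infty$ is positive.
\end{enumerate}
\end{Theorem}

When $f$ is strictly decreasing on all edges, there is at most one positive steady state, and one recovers the dichotomy of \cite[Theorem 3.3]{JPS}. In general the positive steady states may form continua, and the limit depends on $u^0$.

\section{The influence of the network structure on convergence}\label{sharp}

Neither requirement in the definition of an admissible subnetwork can be relaxed. The next theorem is proved in Appendix \ref{proofnon}.

\begin{Theorem}\label{T2}
Let $G$ have no circulation, and let $S$ be a subnetwork that is not admissible. Then there is a $C^\infty$ growth rate $f$ satisfying {\bf [H2]} such that:
\begin{enumerate}
\item[{\rm(i)}] $f$ vanishes outside at most seven arbitrarily short intervals in $S$, and $\lambda^*>0$;
\item[{\rm(ii)}] {\bf (IBVP)} has a solution whose $\omega$-limit set is a nontrivial continuum of positive steady states.
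\end{enumerate}
\end{Theorem}

Circulation occurs, for instance, when the two channels around an island have different values of $v_jl_j/D_j$. It permits periodic oscillations, as we show in Appendix \ref{proofcirc}.

\begin{Proposition}\label{P3}
If some cycle has nonzero circulation, then there is a $C^\infty$ growth rate satisfying {\bf [H2]} for which {\bf (IBVP)} has a positive, nonstationary, time-periodic solution.
\end{Proposition}

Together these results give the following classification.

\begin{Corollary}\label{C4}
Fix the network, the coefficients and the boundary conditions.
\begin{enumerate}
\item[{\rm(i)}] Let $G$ be a tree and $S$ a subtree. All solutions converge for every $f$ satisfying {\bf [H2]}, {\bf [H3]}$_S$ and {\bf [H4]} if and only if $S$ has at most two junctions.
\item[{\rm(ii)}] Let $G$ be arbitrary. All solutions converge for every $f$ satisfying {\bf [H2]} and {\bf [H4]} if and only if $G$ is a tree with at most two junctions.
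\end{enumerate}
\end{Corollary}

Among the networks simulated in \cite[Section 5]{JPS}, those with at most five branches therefore have the convergence property in (ii), and those with seven branches do not.

\section{Discussion}\label{disc}

The threshold has a geometric explanation. Without circulation a solution approaches the set of steady states, so it can fail to converge only by drifting along a family of them. Such a drift must be driven by small oscillations of the fluxes from neighboring branches. Oscillations at a single junction produce no net drift. Oscillations at two junctions can produce one if they are out of phase, but with only two junctions they have finite total variation. A third junction allows them to be sustained.

Corollary \ref{C4} leaves no exceptional network, but it concerns $C^2$ growth terms and connected sets $S$. We have not determined whether Theorem \ref{T1} holds for merely Lipschitz growth terms. Nor have we classified the disconnected sets on which monotonicity can be dropped, or the proper subnetworks with this property when there is circulation.

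\begin{appendices}

\section{The symmetric form of the problem}\label{prelim}

Suppose that there is no circulation. Then there is a continuous function $\Theta$ on $G$ with $\partial_{x_j}\Theta=v_j/D_j$. We use the new length element $dx=e^{\Theta}dx_j/(A_jD_j)$; compare \cite[Appendix A.2]{JPS}. The equation becomes
\begin{equation}\label{eq}
u_t=\A u+g(x,u),\qquad \A=\rho^{-1}\partial_x^2,
\end{equation}
where $\rho$ is smooth and positive on each closed edge. The Kirchhoff law now says that the derivatives directed toward a vertex add up to zero. The operator $\A$ is self-adjoint and nonpositive, with compact resolvent, for the inner product $\langle\phi,\psi\rangle=\int\rho\phi\psi\,dx$. We denote the corresponding norm by $\|\cdot\|$.

We freely insert vertices of valency two. A \emph{piece} is a subnetwork $B$ with a nonempty set of marked vertices, its \emph{ports}, which includes all points where $B$ meets other edges. Let $\Y(B)$ consist of the continuous, edgewise $H^2$ functions on $B$ that satisfy the boundary and Kirchhoff conditions except at the ports. The \emph{flux} $\partial_e\phi$ at a port $e$ is the sum, over the edges of $B$ at $e$, of the derivatives directed toward $e$. Green's formula reads
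\begin{equation}\label{green}
\langle\A\phi,\psi\rangle-\langle\phi,\A\psi\rangle=\sum_{\text{ports }e}\big(\psi(e)\partial_e\phi-\phi(e)\partial_e\psi\big),\qquad\phi,\psi\in\Y(B).
\end{equation}

For bounded $c$, the map $\A+c:\Y(B)\to L^2(B)$ is Fredholm, with index equal to the number of ports. Indeed, it has index zero once Dirichlet conditions are imposed at the ports.

We call $\phi\in\Y(B)$ \emph{harmonic} if $\A\phi=0$. By the maximum principle and the Hopf lemma, its port values determine it uniquely. Suppose that these values are nonnegative and not all zero, and that removing the ports leaves $B$ connected. Then $\phi$ is positive away from the ports and has nonzero derivative at each of its zeros. Similarly, a nonzero nonnegative steady state of {\bf (IBVP)} is positive.

\begin{Lemma}\label{quasi}
Under {\bf [H2]} and {\bf [H4]}, every solution satisfies $\int_1^\infty\|u_t\|^2dt<\infty$ and $\|u_t\|\to0$. Its orbit for $t\ge1$ is precompact in $H^2$, and its $\omega$-limit set is connected and consists of steady states.
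\end{Lemma}

\begin{proof}
The energy $-\frac12\langle\A u,u\rangle-\int\rho\int_0^ug(x,s)\,ds\,dx$ is bounded below on the orbit and has derivative $-\|u_t\|^2$. The function $U=u_t$ solves $U_t=\A U+g_u(x,u)U$, so $\|U(t+s)\|\le e^{Cs}\|U(t)\|$ for $s\geq0$. Together with square integrability, this gives $\|U\|\to0$. The remaining assertions follow from $\A u=U-g(x,u)$ and the compact embedding of $H^2$ in $C^1$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{proofconv}

\subsection{Steady states on parts of the network}

Extend $g$ to $u<0$ so that it is $C^2$ in $u$, and write $L_w=\A+g_u(x,w)$. Choose distinct vertices $e_1,e_2\notin E_b$ of $S$ that include all its junctions. Cutting $G$ at these points gives the \emph{link} $G_0$, with ports $e_1,e_2$, and finitely many \emph{arms} $G_j$, each with one port. Each of these pieces meets $S$ in a path, possibly reduced to the port.

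\begin{Lemma}\label{arms}
Let $w$ be a positive steady state.
\begin{enumerate}
\item[{\rm(i)}] On an arm with port $e$, the kernel of $L_w$ in $\Y(G_j)$ is spanned by one function $\phi$, and $(\phi(e),\partial_e\phi)\ne(0,0)$.
\item[{\rm(ii)}] On the link, $\phi\mapsto(\phi(e_i),\partial_{e_i}\phi)$ is an isomorphism of the kernel onto $\mathbb R^2$, for $i=1,2$.
\end{enumerate}
In both cases $L_w$ is surjective.
\end{Lemma}

\begin{proof}
The closure $R$ of a component of $G\setminus S$ meets $S$ at a single vertex $e$, because no edge of $S$ lies on a cycle. On $R$ we have $L_ww=g_uw-g\le0$. Let $\psi\geq0$ be the principal eigenfunction of $L_w$ on $R$ with $\psi(e)=0$, and let $\mu$ be its eigenvalue. By \eqref{green},
\[
\mu\langle\psi,w\rangle=\langle\psi,L_ww\rangle+w(e)\partial_e\psi<0.
\]
Thus a kernel element that vanishes at $e$ vanishes on $R$, and $R$ contributes no flux.

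It follows that zero Cauchy data propagate in both directions along the path $S\cap G_j$, and force a kernel element to vanish on the whole piece. At the far end of this path in an arm, the Cauchy data lie on a line. This follows either from the boundary condition, or from the fact that zero value forces zero flux there. If the path is a point, the port value determines the kernel element.

So in each case the dimension of the kernel is at most the number of ports. The index formula gives equality and surjectivity.
\end{proof}

By the implicit function theorem, the solutions of $\A W+g(x,W)=0$ near $w$ on an arm form a regular $C^2$ curve $W_j(s)$ in $\Y(G_j)$, whose tangent spans the kernel. On the link they form a $C^2$ surface, parametrized by the value and flux at either port.

\subsection{Localization along a nonconvergent orbit}

Suppose that $u$ does not converge. A \emph{passage} is a sequence of compact time intervals $J_n$, with $\min J_n\to\infty$, such that the sets $u(J_n)$ converge in the Hausdorff metric of $H^2$ to a set $K$ with more than one point. By Lemma \ref{quasi}, passages exist, and $K$ is a compact connected set of steady states.

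A passage can be \emph{localized} at any $w\in K$ with any small radius $\eps$. Take $t_n\in J_n$ with $u(t_n)\to w$, keep the maximal subinterval about $t_n$ on which $\|u-w\|_{H^2}\le\eps$, and pass to a subsequence. The new limit is contained in $K$. It contains $w$ and a point at distance $\eps$ from $w$.

Consider the finitely many functionals given by the values at $e_1,e_2$ and by the fluxes of the arms and the link. Choose a passage for which as many of them as possible are constant on $K$. Each of the others then remains nonconstant after every localization.

Localize at a positive steady state, so that the restrictions of $K$ lie on the curves and the surface above. Whenever $K$ covers a nontrivial parameter interval of a curve, we may localize at an interior parameter. Identities valid on the old interval then hold on a neighborhood of the new one.

\begin{Lemma}\label{mod}
Let $W(s)$ be a regular $C^2$ curve of stationary solutions on a piece $B$ that contains $K|_B$. Suppose that $W_s$ spans the kernel of $L_{W(s)}$ in $\Y(B)$. After localization, for large $n$ and $t\in J_n$, we can write $u=W(\sigma(t))+z$ on $B$, where $\sigma$ is $C^1$, $\|z\|_{H^2}\le C\|u_t\|$, and
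\begin{equation}\label{modeq}
\begin{aligned}
\|W_s\|^2\dot\sigma&=\langle u_t,W_s\rangle+O(\|u_t\|^2)\\
&=\sum_{\text{ports }e}\big(W_s(e)\partial_ez-z(e)\partial_eW_s\big)+O(\|u_t\|^2).
\end{aligned}
\end{equation}
\end{Lemma}

\begin{proof}
The implicit function theorem defines $\sigma$ by $\langle z,W_s(\sigma)\rangle=0$. Since $K|_B$ lies on the curve, $z\to0$ in $H^2$ uniformly on $J_n$. We have $u_t=L_Wz+O(z^2)$. As $z$ is orthogonal to the kernel, $\|z\|_{H^2}\le C\|L_Wz\|$, and hence $\|z\|_{H^2}\le C\|u_t\|$. Differentiating the orthogonality relation gives
\[
\langle u_t,W_s\rangle=\big(\|W_s\|^2-\langle z,W_{ss}\rangle\big)\dot\sigma.
\]
This proves the first equality, and \eqref{green} proves the second.
\end{proof}

\subsection{Completion of the proof}

\emph{Step 1: vertices at which the value varies.} Suppose that the value at $e_2$ is not constant on $K$. By Sard's theorem, we can localize at a point $w$ such that $w(e_2)$ is a regular value of $s\mapsto W_j(s)(e_2)$ for every arm at $e_2$.

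Let $B$ be the union of these arms and the link, with the single port $e_1$. A kernel element on $B$ that vanishes at $e_2$ vanishes on the arms. By the Kirchhoff law and Lemma \ref{arms}(ii), it then vanishes on the link. Hence $B$ has the properties of an arm in Lemma \ref{arms}. We count it as one arm at $e_1$, and say that the link has been absorbed.

Suppose that the value at $e_1$ is also nonconstant. After another localization, the same argument shows that $G$, regarded as a piece with port $e_1$, has a one-dimensional kernel. So $K$ is an arc of a curve $W(s)$ as in Lemma \ref{mod}. Localizing at an interior point, we have $\partial_{e_1}W(s)\equiv0$. Also $\partial_{e_1}u=0$, so \eqref{modeq} gives $\dot\sigma=O(\|u_t\|^2)$. Then $\int_{J_n}|\dot\sigma|\to0$ and $K$ is a point, a contradiction.

After relabeling, we may therefore assume that the value at $e_1$ is a constant $a_1$ on $K$. Furthermore, either the link has been absorbed, or the value at $e_2$ is a constant $a_2$.

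Call an arm \emph{sliding} if the restriction of $K$ to it has more than one point. For a sliding arm at $e_i$, localization gives $W_j(s)(e_i)\equiv a_i$. Then $\partial_{e_i}W_{j,s}\ne0$ by Lemma \ref{arms}, and we take the flux as the parameter $s$.

\medskip
\emph{Step 2: the link has been absorbed, or $K$ is constant on it.} There is a sliding arm, say at $e_i$. For each sliding arm at $e_i$, let $\Psi_j$ be a primitive of $\|W_{j,s}\|^2$. It is strictly increasing, and \eqref{modeq} gives
\[
\frac{d}{dt}\Psi_j(\sigma_j)=a_i-u(e_i,t)+O(\|u_t\|^2).
\]
Let $w,\tilde w\in K$ have fluxes $s_j,\tilde s_j$. Integrate between times in $J_n$ at which $u$ tends to $w$ and to $\tilde w$. It follows that $\Psi_j(\tilde s_j)-\Psi_j(s_j)$ is independent of $j$, so the differences $\tilde s_j-s_j$ all have the same sign. Their sum is zero by the Kirchhoff law. Thus they all vanish, which contradicts sliding.

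\medskip
\emph{Step 3: both vertex values are constant, and $K$ is not constant on the link.} Let $W_0(s)$ be the solution on the link with value $a_1$ and flux $s$ at $e_1$. After localization, $W_0(s)(e_2)\equiv a_2$. By Lemma \ref{arms}(ii), its flux at $e_2$ has nonzero derivative in $s$. The Kirchhoff law therefore provides a sliding arm at each of $e_1,e_2$. Lemma \ref{mod}, applied to these arms, gives
\[
b_i(t):=a_i-u(e_i,t)=O(\|u_t\|).
\]
The conclusions of Lemma \ref{mod} now hold for $W_0$ too. Indeed, the kernel elements that vanish at $e_1$ are multiples of $W_{0,s}$, so in its proof we can use the estimate $\|z\|_{H^2}\le C(\|L_Wz\|+|z(e_1)|)$.

Fix $w\in K$. Let $\phi_j$ be the tangent $W_{j,s}$ at $w$, and let $I_i$ be the set of arms at $e_i$ with $\phi_j(e_i)=0$. This set includes the sliding arms. Parametrize all these arms by their flux, and put
\[
r_j=\|\phi_j\|^2,\qquad \kappa_i=\partial_{e_i}\phi_0\ne0,\qquad h_j(s)=a_i-W_j(s)(e_i)\quad(j\in I_i).
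\]
An element of the kernel of $L_w$ on $G$ vanishes at $e_1,e_2$, because of the sliding arms. It therefore has the form
\begin{equation}\label{ker}
c_0\phi_0+\sum_{j\in I_1\cup I_2}c_j\phi_j,\qquad\text{with}\quad\sum_{j\in I_i}c_j=-\kappa_ic_0\quad(i=1,2).
\end{equation}

Localize at $w$ with radius $\eps$. Write $F\simeq\tilde F$ if
\[
\int_{J_n}|F-\tilde F|\,dt\le C\eps\int_{J_n}\|u_t\|\,dt+o(1)\qquad(n\to\infty),
\]
with $C$ independent of $\eps$. On $J_n=[t_0,t_1]$, the function $U=u_t$ satisfies $U_t=L_wU+O(\eps)U$. Its component in the negative spectral subspace of $L_w$ obeys
\[
\|U^-(t)\|\le e^{-\nu(t-t_0)}\|U(t_0)\|+C\eps\int_{t_0}^te^{-\nu(t-s)}\|U(s)\|\,ds
\]
for some $\nu>0$. The component $U^+$ in the positive subspace obeys the same estimate backward from $t_1$. Integration gives $\|U^\pm\|\simeq0$.

Write the kernel component of $U$ in the form \eqref{ker}. The first equality in \eqref{modeq} gives $\dot\sigma_j\simeq c_j$. Using also the second equality, we obtain
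\begin{equation}\label{red}
\sum_{j\in I_i}\dot\sigma_j\simeq-\kappa_i\dot\sigma_0,\qquad
r_j\dot\sigma_j\simeq b_i-h_j(\sigma_j),\qquad
r_0\dot\sigma_0\simeq\kappa_1b_1+\kappa_2b_2.
\end{equation}

For each $j\in I_1\cup I_2$,
\begin{equation}\label{sign}
\int_{J_n}\sgn h_j(\sigma_j)\,\dot\sigma_j\,dt=\int_{\sigma_j(t_0)}^{\sigma_j(t_1)}\sgn h_j(s)\,ds\longrightarrow0.
\end{equation}
Indeed, $h_j\equiv0$ on a sliding arm, and on any other arm the two limits of integration tend to the same number. On the other hand, \eqref{red} yields
\begin{align*}
\sum_{i}\sum_{j\in I_i}\frac{\sgn h_j}{|\kappa_i|}\dot\sigma_j\simeq
&-\sum_i\sum_{j\in I_i}\frac{(\sgn b_i-\sgn h_j)(b_i-h_j)}{|\kappa_i|r_j}\\
&-\frac{\big(\sgn(\kappa_1b_1)+\sgn(\kappa_2b_2)\big)(\kappa_1b_1+\kappa_2b_2)}{r_0}.
\end{align*}
Every numerator on the right is nonnegative, and that of a sliding arm at $e_i$ equals $|b_i|$. By \eqref{sign}, $b_1\simeq0$ and $b_2\simeq0$.

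Next multiply the middle relation in \eqref{red} by $\sgn h_j$ and use \eqref{sign} again. This gives $h_j(\sigma_j)\simeq0$. Hence all $c_j\simeq0$, and so $\|u_t\|\simeq0$. For small $\eps$ this forces $\int_{J_n}\|u_t\|\to0$, so that $K$ is a point. This last contradiction proves convergence in $H^2$, and hence in $C^1$.

\medskip
\emph{Step 4: assertions (i) and (ii).} A positive steady state $w$ satisfies
\[
\lambda^*\langle w,\psi^*\rangle=\langle(f(\cdot,0)-f(\cdot,w))w,\psi^*\rangle,
\]
which proves (i). For (ii), note that $\langle u,\psi^*\rangle>0$ at all times. If $u\to0$, then $\frac d{dt}\langle u,\psi^*\rangle\ge\frac12\lambda^*\langle u,\psi^*\rangle$ for large $t$, which is impossible. \qed

\section{Proof of Theorem \ref{T2}}\label{proofnon}

\subsection{Removing the positivity constraint}\label{shift}

A \emph{window} is a closed interval in the interior of an edge. The windows below can be taken arbitrarily short. It suffices to find a smooth function $\tilde g(x,u)$, vanishing for $x$ outside the windows, and a bounded nonconvergent solution $z$, of arbitrary sign, of $z_t=\A z+\tilde g(x,z)$ with the given vertex conditions.

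To see this, let $\bar u$ be positive, edgewise smooth, and harmonic outside one window. For $t\ge1$, the function $z$ is bounded in $C^1$ and vanishes on $E_0$. After multiplying $\bar u$ by a large constant, we therefore have $|z|\le\bar u/2$. On the windows, $u=\bar u+z$ takes values in an interval $[u_-,u_+]\subset(0,\infty)$. Define
\[
f(x,u)=\frac{\chi_1(u)}{u}\big(\tilde g(x,u-\bar u)-\A\bar u\big)+\mu\chi_2(x)\chi_3(u).
\]
Here the $\chi_i$ are nonnegative smooth cutoffs. The first has compact support in $(0,\infty)$ and equals $1$ on $[u_-,u_+]$. The second is nonzero and supported in a window. The third satisfies $\chi_3(0)=1$ and vanishes for $u\ge u_-$.

Then $u$ solves {\bf (IBVP)}, and {\bf [H2]} holds. The Rayleigh quotient gives $\lambda^*>0$ for large $\mu$, and Lemma \ref{quasi} gives assertion (ii).

\subsection{Slow motion along a manifold of steady states}\label{slow}

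Let $g_0$ be smooth, with $g_0(x,0)=0$, and let $L=\A+\partial_ug_0(x,0)$. Suppose that $u_t=\A u+g_0(x,u)$ has a smooth manifold $\Sigma$ of steady states through $0$, with $T_0\Sigma=\ker L$. Give $\Sigma$ the metric induced by $\langle\cdot,\cdot\rangle$, and let $\Pi_P$ be the orthogonal projection onto $T_P\Sigma$. For a smooth perturbation $h(x,u)$ supported over the windows, put
\[
V_h(P)=\Pi_Ph(\cdot,P),\qquad[h](P)=\|h(\cdot,P)\|_{L^1}.
\]

We use the center manifold theorem in the following form \cite{H,VI}. Let $N$ be a bounded map from the form domain of $L$ to $L^2$, with sufficiently small Lipschitz constant. Then $u_t=Lu+N(u)$ has an invariant manifold containing all its steady states. This manifold is the graph over $\ker L$ of a map $\Phi_N$ with Lipschitz constant at most $1$. Moreover,
\[
\sup\|\Phi_N-\Phi_{\tilde N}\|_{H^1}\le C\sup\|N-\tilde N\|.
\]

\begin{Lemma}\label{center}
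Let $\Sigma_0$ be a sufficiently small open neighborhood of $0$ in $\Sigma$, and fix $P^0\in\Sigma_0$. There is $\eps_0>0$ with the following property. For $\|h\|_{C^2}<\eps_0$, the equation $u_t=\A u+g_0+h$ has a solution $u_h$ whose nearest point $P_h(t)$ on $\Sigma$ satisfies $\|u_h-P_h\|_\infty\le C[h](P_h)$ and
\begin{equation}\label{approx}
|\dot P_h-V_h(P_h)|\le C[h](P_h)\big([h](P_h)+\|h_u(\cdot,P_h)\|_\infty\big)
\end{equation}
as long as $P_h\in\Sigma_0$. The path $P_h$ depends continuously on $h$, uniformly on compact time intervals, and equals $P^0$ for $h=0$.
\end{Lemma}

\begin{proof}
Cut off the nonlinear terms and $h$ outside a small $H^1$ ball. Take the solution on the center manifold with $\Pi_0u_h(0)=\Pi_0P^0$. It depends continuously on $h$. Near $0$ the center manifold is within $C\|h\|_\infty$ of $\Sigma$, so the cutoff is inactive while $P_h\in\Sigma_0$.

Write $u_h=P+\sigma$, with $\Pi_P\sigma=0$. The Lipschitz bound gives $\|u_t\|\le2\|\Pi_0u_t\|$, and hence $\|u_t\|\le4\|\Pi_Pu_t\|$. With $L_P=\A+\partial_ug_0(x,P)$, we have
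\[
u_t=L_P\sigma+h(\cdot,P)+R,\qquad\|R\|_\infty\le C\|\sigma\|_\infty\big(\|\sigma\|_\infty+\|h_u(\cdot,P)\|_\infty\big).
\]
Near $0$, the kernel of $L_P$ contains $T_P\Sigma$ and has no larger dimension, so the two coincide. Therefore $\Pi_Pu_t=V_h(P)+\Pi_PR$. Since $L^1\subset H^{-1}$, we also have $\|\sigma\|_\infty\le C\|L_P\sigma\|_{L^1}$.

Combining these relations and absorbing $R$, we find $\|\sigma\|_\infty+\|u_t\|\le C[h](P)$. Finally, differentiating $\Pi_P\sigma=0$ gives $\Pi_Pu_t=\dot P+O(\|\sigma\||\dot P|)$. This proves \eqref{approx}.
\end{proof}

We will add successively weaker perturbations, each of which takes over where the previous one stops. Call $P$ \emph{free} for $h$ if its graph is disjoint from $\operatorname{supp}h$. This is an open condition. A \emph{gate} for $h$ at $w$ is a smooth function $z$ near $w$ in $\Sigma$, with $z(w)=0$ and $dz\ne0$, such that near $w$
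\[
z>0\Rightarrow P\text{ is free},\qquad z<0\Rightarrow[h]>0,\qquad dz(V_h)\ge c[h]
\]
for some $c>0$.

\begin{Lemma}\label{relay}
Suppose that $P_h$ stays in $\Sigma_0$ and converges to $w\in\Sigma_0$, where $h$ has a gate $z$. Let $k$ be smooth and compactly supported, and let $\gamma$ be the orbit of $V_k$ from $w$. Assume that:
\begin{enumerate}
\item[{\rm(i)}] $\gamma$ converges to a point $\gamma(\infty)=\tilde w\ne w$, where $k$ has a gate $\tilde z$;
\item[{\rm(ii)}] $dz(\gamma'(0))>0$, and $\gamma(s)$ lies in $\Sigma_0$ and is free for $h$ for $0<s\le\infty$.
\end{enumerate}
Then for small $\eps>0$, the path $P_{h+\eps k}$ stays in $\Sigma_0$ and converges to a point $w_\eps$ at which $\tilde z$ is a gate for $h+\eps k$. Moreover, $w_\eps\to\tilde w$ as $\eps\to0$. The same holds for $h=0$ and $w=P^0$, with the conditions on $z$ omitted.
\end{Lemma}

\begin{proof}
Write $P=P_{h+\eps k}$. By continuous dependence, there are times $t_\eps$, up to which $P$ stays in $\Sigma_0$, such that $P(t_\eps)\to w$. Since $w$ is a limit of free points, $h$ and $h_u$ vanish on its graph. Thus, in a fixed small neighborhood of $w$, \eqref{approx} gives
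\[
\frac d{dt}z(P)\ge c([h]+\eps)\ge c'|\dot P|.
\]
Increasing $t_\eps$, we may therefore assume also that $z(P(t_\eps))>0$. The path then remains free for $h$ until it leaves this neighborhood. If $h=0$, simply take $t_\eps=0$.

At points free for $h$, \eqref{approx} gives $|\dot P-\eps V_k|\le C\eps^2[k]$. By Gronwall's inequality and the openness of the free set, $P(t_\eps+s/\eps)\to\gamma(s)$ locally uniformly in $s$.

Near $\tilde w$ we have $\frac d{dt}\tilde z(P)\ge c\eps[k]\ge c'|\dot P|$, and $\dot P=0$ where $\tilde z\ge0$. Fix a large $s$. Then $\tilde z(\gamma(s))<0$, since $\gamma$ is not stationary. After time $t_\eps+s/\eps$, the path $P$ consequently has length at most $C|\tilde z(\gamma(s))|+o(1)$. So it converges to a point $w_\eps$, and $w_\eps\to\tilde w$. Finally, $[k](P)$ is integrable in time. Hence $[k](w_\eps)=0$, and $\tilde z(w_\eps)=0$.
\end{proof}

\begin{Lemma}\label{iterate}
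Suppose that Lemma \ref{relay} can be applied indefinitely, starting from $h=0$, however small the successive parameters $\eps$ are chosen. Suppose also that the points $\tilde w$ alternate between two open sets at positive distance. Then $u_h$ is bounded and nonconvergent for some smooth $h$.
\end{Lemma}

\begin{proof}
Let $h_n=h_{n-1}+\eps_nk_n$, and choose $t_n\ge n$ such that $P_{h_n}(t_n)$ lies in the $n$th target set. This condition, and the condition $P_h([0,t_n])\subset\Sigma_0$, hold on a closed $C^2$ ball about $h_n$. Choose the later parameters so small that all later sums stay in this ball, and so that $\|\eps_nk_n\|_{C^{n+2}}<2^{-n-1}\eps_0$ for every $n$. Then $h=\sum\eps_nk_n$ is smooth and satisfies all these conditions.
\end{proof}

\subsection{Three junctions}

Suppose that no edge of $S$ lies on a cycle, so that $S$ is a tree with at least three junctions. Some path in $S$ passes through three junctions $e_1,e_2,e_3$, in this order. Cut $G$ at these points and select seven pieces: the two links, two arms at $e_1$, one arm at $e_2$ and two arms at $e_3$. We choose the arms so that they begin with an edge of $S$. Place a window in the first edge of each selected piece.

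On each selected piece choose an edgewise smooth function $\phi_j$ that is harmonic off the window and positive on it, with value $0$ and flux $-1$ at each port. It is obtained by joining positive harmonic functions across the window. On the first link, denote this function by $\phi$. On that link choose also an edgewise smooth $\psi$ that equals $0$ before the window and $\phi$ beyond it.

Let $P(\theta,y,p,q)$ equal $\theta\phi+\theta^2\psi$ on the first link and zero on the unselected pieces. On the other six pieces let it be the multiple of $\phi_j$ with the following amplitude:
\[
\begin{array}{c|c|c|c}
\text{arms at }e_1&\text{arm at }e_2&\text{second link}&\text{arms at }e_3\\ \hline
y,\ \ -(y+\theta)&-(p+\theta+\theta^2)&p&q,\ \ -(p+q)
\end{array}
\]
All vertex conditions hold. On these six windows put $g_0=-(\A\phi_j/\phi_j)u$. On the window of the first link, define $g_0$ for small $u$ by
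\[
g_0(x,\theta\phi+\theta^2\psi)=-\A(\theta\phi+\theta^2\psi),
\]
and extend it smoothly. Put $g_0=0$ elsewhere. For small parameters, the functions $P$ form a four-dimensional manifold $\Sigma$ of steady states.

An element of $\ker L$ is a multiple of $\phi_j$ beyond the window of a selected arm, and hence on the whole arm. So it vanishes at $e_1,e_2,e_3$. It is then a multiple of $\phi_j$ on each link, and zero on the unselected pieces. The three Kirchhoff conditions leave four dimensions. Thus $T_0\Sigma=\ker L$, and Section \ref{slow} applies. We take for $\Sigma_0$ a small coordinate cube.

The metric of $\Sigma$ is
\begin{equation}\label{metric}
\begin{aligned}
r(\theta)d\theta^2&+r_1(dy+d\theta)^2+r_2\big(dp+(1+2\theta)d\theta\big)^2\\
&+r_3dy^2+r_4dp^2+r_5dq^2+r_6(dp+dq)^2,
\end{aligned}
\end{equation}
where $r(\theta)>0$ and the constants $r_j$ are the numbers $\|\phi_j\|^2$. By making the function on the second link large on its window, we arrange from the outset that $r_4\ge8r_6$.

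We perturb only on the four pieces with amplitudes $y,p,q,-(p+q)$. Choose smooth $\chi_j\geq0$, supported in their windows, with $\langle\chi_j,\phi_j\rangle=1$. A term $\chi_j(x)F(u/\phi_j(x))$ in $k$ contributes $F(s_j)\nabla s_j$ to $V_k$, where $s_j$ is the amplitude. We can therefore realize $V_k=-\nabla H$ for every
\begin{equation}\label{ridge}
H=H_1(y)+H_2(p)+H_3(p+q)+H_4(q),\qquad H_i'\in C_c^\infty(\mathbb R).
\end{equation}
Although $H$ does not depend on $\theta$, its gradient flow can change $\theta$ by a fixed amount while hardly changing the other coordinates.

\begin{Lemma}\label{steer}
Let $w\in\Sigma_0$, $\theta^*\in\theta(\Sigma_0)$ and $\delta>0$. There is a function $H$ of the form \eqref{ridge} such that the orbit of $-\nabla H$ from $w$ has the following properties.
\begin{enumerate}
\item[{\rm(i)}] It stays in a compact subset of $\Sigma_0$, satisfies $\dot q>0$, and keeps $(y,p,q)$ within $\delta$ of its initial value.
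\item[{\rm(ii)}] It converges to a point $\tilde w$ with $|\theta(\tilde w)-\theta^*|<\delta$, at which $q-q(\tilde w)$ is a gate for the corresponding $k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The metric is invariant under translations in $y,p,q$, so we may assume that these coordinates vanish at $w$. Fix $\delta_1>0$, small compared with $\delta$ and with the distances of $w$ and $(\theta^*,0,0,0)$ from $\partial\Sigma_0$.

Write $Q=(\theta,y,p)$. Let $X$ and $Y$ be the gradients of $p$ and $y$ for the three-dimensional metric obtained from \eqref{metric} by setting $dq=0$. If $\Delta$ is the determinant of this metric, then
\begin{equation}\label{XY}
\langle X,Y\rangle=r_1r_2(1+2\theta)/\Delta>0,\qquad r_6|X|^2\le\frac{r_6}{r_4+r_6}\le\frac19.
\end{equation}
The gradient system for $H$ is
\begin{align}
\dot Q&=-\big(H_2'(p)+H_3'(p+q)+r_6\dot q\big)X-H_1'(y)Y,\label{Q}\\
(r_5+r_6)\dot q+r_6\dot p&=-H_3'(p+q)-H_4'(q).\label{q}
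\end{align}
We regard an increasing function $q(t)$ as a control in \eqref{Q}. Equation \eqref{q} will then define $H_4$.

\medskip
\emph{Step 1: a reference path.} The fields $X,Y$ span the orthogonal complement of $\partial_\theta$. This is the kernel of a form
\[
\vartheta=r_1dy+r_2(1+2\theta)dp+\tilde r(\theta)d\theta,\qquad\text{with}\quad
\vartheta\wedge d\vartheta=2r_1r_2\,dy\wedge d\theta\wedge dp\ne0.
\]
Hence $X,Y,[X,Y]$ are independent. By the Chow--Rashevskii theorem \cite{AS}, any two points of a connected open set can be joined within that set by a curve tangent to this plane field.

Fix $m_0>0$ so small that $-\frac12X+m_0Y$ strictly decreases both $p$ and $y$. Put
\[
Z_1=X-\frac{\langle X,Y\rangle}{|Y|^2}Y,\qquad Z_2=Y-\frac{\langle X,Y\rangle}{|X|^2}X,\qquad Z_3=-X+m_0Y.
\]
The signs of $(dp,dy)$ on these fields are $(+,0)$, $(0,+)$ and $(-,-)$. So their nonnegative combinations fill the plane field. An orbit of such a combination is a uniform limit of paths that switch rapidly between the three fields. We thus obtain a finite concatenation $\Gamma$ of forward arcs of $Z_1,Z_2,Z_3$ that starts at $Q(w)$, lies in the box
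\[
\{\theta\in\theta(\Sigma_0),\ |y|<\delta_1,\ |p|<\delta_1\},
\]
and ends within $\delta_1$ of $(\theta^*,0,0)$.

Insert short $Z_2$-arcs of generic lengths between consecutive arcs and at both ends. Then the $Z_1$-arcs lie on distinct levels $y=y_1,\dots,y_N$, each between two $Z_2$-arcs. No other corner, and neither endpoint of $\Gamma$, lies on these levels. We can cut $\Gamma$, at points off these levels, into segments of three types:
\begin{enumerate}
\item[(a)] a $Z_3$-arc;
\item[(b)] a $Z_2$-arc that crosses at most one level $y_i$;
\item[(c)] arcs of $Z_2,Z_1,Z_2$ that together meet only one level $y_i$.
\end{enumerate}

\emph{Step 2: a switched system.} Let $\tau>0$ be small. Choose a smooth $\tau$-periodic function $\ell$ of mean zero such that
\[
\ell(0)<0,\qquad\ell(\tau/4)=2,\qquad\ell(\tau/2)=\tfrac12,\qquad\ell(p)\ge\tfrac12\ \text{ if }\operatorname{dist}(p,\tau\mathbb Z)\ge\tau^4.
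\]
Consider
\begin{equation}\label{switch}
Q'=(\omega\ell(p)-1)X+m(y)Y,
\end{equation}
where $\omega\geq0$ is piecewise constant in time. The smooth function $m$ equals $m_0$ outside the bands $y_i<y<y_i+\tau^2$, and will be chosen inside them in Step 3. We allow three instantaneous operations, reading values of $p$ modulo $\tau$.
\begin{itemize}
\item We may increase $\omega$.
\item A \emph{back step} applies the flow of $-X$ for time $r_6\tau$. Afterward $\omega$ may be reset arbitrarily.
\item A \emph{forward step} starts with $p\in[\tau/4,\tau/2]$, follows $X$ until $p=3\tau/4$, and ends with a back step.
\end{itemize}
By \eqref{XY}, a back step lowers $y$ by at least $c\tau$. A forward step ends with $p\in[5\tau/8,3\tau/4]$ and raises $y$ by at least $c\tau$. So either step can jump over a band. Here and in Step 3, constants are independent of $\tau$.

Where $m=m_0$, the slab $\tau/4\le p\le\tau/2$ is forward invariant for $\omega=1$, and the slab $5\tau/8\le p\le\tau$ is forward invariant for $\omega=4$. This follows from the sign of $p'$ on their faces. In either slab, let $\pi$ be the projection along the orbits of $X$ onto the left face. Since $D\pi\,X=0$,
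\begin{equation}\label{rise}
(\pi Q)'=m_0Z_2(\pi Q)+O(\tau),\qquad y(Q)\ge y(\pi Q).
\end{equation}
Thus $Q$ follows a $Z_2$-arc up to $O(\tau)$, and $y(\pi Q)$ increases.

\medskip
\emph{Step 3: following the reference path.} Begin each segment of $\Gamma$ with a back step, and set $\omega=0$.

On a segment of type (a), keep $\omega=0$, so that $Q'=Z_3$. Make a back step whenever $y$ reaches the top of a band.

On a segment of type (b), wait a time $O(\tau)$ until $p=\tau/2$, and set $\omega=1$. If $y$ reaches a level $y_i$, make a forward step and set $\omega=4$. Then $y(\pi Q)\ge y_i+c\tau$, so by \eqref{rise} the path stays above that band.

On a segment of type (c), proceed in the same way until $y=y_i$, say at $p=p_0$, but then set $\omega=4$ without a step. Choose $p_1\in\tau/2+\tau\mathbb Z$ within $\tau$ of the final value of $p$ on the $Z_1$-arc. From $p_0$ to $p_1$, follow
\begin{equation}\label{pass}
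Q'=(4\ell(p)-1)Z_1+\lambda(Q)Y,
\end{equation}
where the smooth function $\lambda>0$ is chosen as follows.
\begin{itemize}
\item Within $\tau^4$ of $\tau\mathbb Z$, it is so large that $p'\ge\frac12\lambda\langle X,Y\rangle$. Elsewhere this inequality is automatic.
\item Close to $p_0$ and $p_1$, it makes the right side of \eqref{pass} equal to $(4\ell-1)X+m_0Y$.
\item At distance at least $2\tau^4$ from $\tau\mathbb Z\cup\{p_0,p_1\}$, it equals $\tau^3$.
\end{itemize}
Then $0<dy/dp\le C$ everywhere. Also $dy/dp\le C\tau^3$ outside a set of values of $p$ of measure $O(\tau^3)$. Hence $y$ increases strictly, by $O(\tau^3)$, and stays in the band.

Express \eqref{pass} in the basis $X,Y$. Along this arc the coefficient of $Y$ is a smooth function of $y$, equal to $m_0$ near both ends. Define $m$ to be this function on the interval traversed, and $m_0$ on the rest of the band. The arc then solves \eqref{switch}.

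After $p_1$, both coefficients in \eqref{switch} are positive until $p$ reaches $5\tau/8$ modulo $\tau$. At that moment $y\ge y_i+c\tau$. By \eqref{rise}, the path then stays above the band and follows the last $Z_2$-arc.

Apart from steps, each band is entered only on the segment that defines $m$ there. So the definition is consistent. The number of steps is bounded independently of $\tau$, and the resulting path tends to $\Gamma$ as $\tau\to0$. Fix a small $\tau$, and with it $\ell$ and $m$.

\medskip
\emph{Step 4: realizing the operations by an increasing $q$.} Let $\Lambda$ be a primitive of $\ell$. It is $\tau$-periodic. For small $\eta>0$, put
\[
H_1'=-\eta m,\qquad H_2'=\Lambda+\eta,\qquad H_3'=-\Lambda\qquad\text{on }[-2\delta_1,2\delta_1],
\]
and let these derivatives vanish outside $[-3\delta_1,3\delta_1]$. While $q=n\tau+\eta\omega$ is constant, with $n$ an integer, \eqref{Q} coincides with \eqref{switch} in the time $\eta t$, up to an error $O(\eta)$.

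A jump of $q$ by $b$ acts in \eqref{Q} as the flow of $-X$ for time $r_6b$. Thus increasing $\omega$ displaces $Q$ by $O(\eta)$. Passing from $n$ to $n+1$, with any new $\omega$, increases $q$ and produces a back step up to $O(\eta)$. The first part of a forward step is approximated by using a large $\omega$ for a short time, since $\ell\ge\frac12$ on $[\tau/4,3\tau/4]$.

Fix these large values of $\omega$ first, and then a small $\eta$. We obtain a nondecreasing step function $q(t)$, with $q(0)=0$ and $q=O(\tau)$, for which $Q$ stays in the box and ends near the end of $\Gamma$.

Add a last jump of size $C\delta_1$. By \eqref{XY}, it decreases $y$ and $p$, and increases $p+q$, at rates bounded below. For a suitable $C$ independent of $\delta_1$, it takes all three outside $[-3\delta_1,3\delta_1]$. It changes each coordinate by $O(\delta_1)$.

Now replace $q$ by a smooth function with $\dot q>0$ and the same values at the ends of the time interval. The substitution $Q=e^{-r_6qX}\tilde Q$ removes $\dot q$ from \eqref{Q}. It shows that a sufficiently close approximation preserves all the properties above.

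Define $H_4'$ on the range of $q$ by \eqref{q}. At the final time,
\[
-H_4'=\big(r_5+r_6-r_6^2|X|^2\big)\dot q>0.
\]
Extend $-H_4'$ smoothly and with compact support, so that it remains positive on a short further interval and vanishes after it. The orbit continues along $\nabla q$, outside the supports of $H_1',H_2',H_3'$, and converges as $q$ tends to the end of that interval. At the limit $\tilde w$, the function $q-q(\tilde w)$ is a gate.
\end{proof}

For these perturbations, whether a point is free depends only on $(y,p,q)$. Suppose that $q-q(w)$ is a gate for $h$ at $w$. For small $\delta$, the orbit in Lemma \ref{steer} and its limit are then free for $h$, apart from the initial point. So Lemma \ref{relay} can be applied indefinitely, with $\theta^*$ alternating between two fixed values. Lemma \ref{iterate} completes this case.

\subsection{An edge on a cycle}

Let $[a,b]$ be a window in an edge of $S$ that lies on a cycle. Then $G\setminus[a,b]$ is connected. For a complex function $\psi$ on this edge, put $J=\operatorname{Im}(\bar\psi\psi')$. The following lemma involves only this edge, so it also holds when there is circulation.

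\begin{Lemma}\label{fill}
Let $\omega$ be real. Suppose that $\A\psi=i\omega\psi$ near $a$ and $b$, with $\psi(a)=i$ and $\psi(b)=1$. Assume that $J(a),J(b)>0$ and $\sgn(J(b)-J(a))=\sgn\omega$. Then there is a real $c\in C_c^\infty(a,b)$ such that $\psi$ extends across the window as a solution of $\A\psi+c\psi=i\omega\psi$, with $J>0$.
\end{Lemma}

\begin{proof}
Consider the smooth positive functions $R$ that equal $|\psi|^2$ near $a,b$ and satisfy $\omega\int_a^b\rho R=J(b)-J(a)$. They form a nonempty convex set. Put $J(x)=J(a)+\omega\int_a^x\rho R$, which is at least $\min\{J(a),J(b)\}$.

The integral $\int_a^bJ/R$ depends continuously on $R$. It is unbounded, since $R$ may be very small on a subinterval. We can therefore make it congruent to $-\pi/2$ modulo $2\pi$. Then $\psi=i\sqrt R\exp(i\int_a^xJ/R)$ agrees with the given function near both ends. Finally, $\operatorname{Im}(\psi''/\psi)=J'/R=\omega\rho$, so $c=i\omega-\A\psi/\psi$ is real.
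\end{proof}

Let $\psi_a,\psi_b$ be harmonic on $G\setminus(a,b)$, with values $(1,0)$ and $(0,1)$ at $(a,b)$. For $\psi=\psi_b+i\psi_a$, the Hopf lemma gives
\begin{equation}\label{current}
J(a)=-\psi_b'(a)>0,\qquad J(b)=\psi_a'(b)>0.
\end{equation}
By \eqref{green} these numbers are equal. Apply Lemma \ref{fill} with $\omega=0$, and put $g_0=cu$.

A kernel element is determined by its values at $a,b$. Hence $\Sigma=\ker L$ is spanned by the real and imaginary parts of $\psi$. Fix $x_0\in(a,b)$. Since $J(x_0)>0$, the functions $\xi=P'(x_0)$ and $\zeta=P(x_0)$ are linear coordinates on $\Sigma$. Take $\Sigma_0=\{|\xi|,|\zeta|<r\}$ and $\zeta(P^0)>0$.

We iterate Lemma \ref{relay} while maintaining the following properties. The current limit $w$ has $\zeta(w)>0$. It lies in the closure of an open convex set $\mathcal C\subset\Sigma_0$ of free points, which contains $\Sigma_0\cap\{\zeta=0\}$. The gate at $w$, if there is one, is affine and positive on $\mathcal C$. Initially $\mathcal C=\Sigma_0$.

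Choose $w^*\in\mathcal C$ with $\xi(w^*)=\pm r/2$ and $0<\zeta^*:=\zeta(w^*)<\zeta(w)$. Bend the segment from $w$ to $w^*$ near its end, within $\mathcal C$, so that it finishes with a straight piece in the direction $-\nabla\zeta$ and remains a smooth graph over $\zeta$. For a function $H=F_0(\zeta)+\xi F_1(\zeta)$, we have
\[
dH=F_1\,d\xi+(F_0'+\xi F_1')\,d\zeta,
\]
which can be prescribed freely along such a graph. So we can choose $F_0',F_1\in C_c^\infty$ for which this path is an orbit of $-\nabla H$. We choose them to vanish for $\zeta\le\zeta^*$, with $F_1=0$ and $F_0'>0$ just above $\zeta^*$.

Let $\chi_\eta$ be a smooth approximate identity, positive exactly on $|x-x_0|<\eta$. Put
\[
k(x,u)=\rho^{-1}\big(\chi_\eta'(x)F_1(u)-\chi_\eta(x)F_0'(u)\big).
\]
Integration by parts shows that $V_k\to-\nabla H$ uniformly on $\Sigma_0$ as $\eta\to0$.

In a fixed small neighborhood of $w^*$, each $P$ is strictly monotone near $x_0$. So for small $\eta$,
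\[
\tilde z(P)=\zeta^*-\max_{|x-x_0|\le\eta}P(x)
\]
is affine there, and $k(\cdot,P)=-\rho^{-1}\chi_\eta F_0'(P)$. The gradients of the evaluations $P\mapsto P(x)$, for $|x-x_0|\le\eta$, are close to $\nabla\zeta$. Hence $d\tilde z(V_k)\ge c[k]\ge c'|V_k|$, uniformly in $\eta$. Also, $[k]>0$ where $\tilde z<0$, and points with $\tilde z>0$ are free for $k$.

As in the proof of Lemma \ref{relay}, the orbit of $V_k$ from $w$ therefore converges to a point $\tilde w$ near $w^*$ at which $\tilde z$ is a gate. For small $\eta$ it also satisfies hypothesis (ii) of that lemma, because the reference path starts transversally to the old gate and then lies in $\mathcal C$.

Apply Lemma \ref{relay}, and replace $\mathcal C$ by $\mathcal C\cap\{\max_{|x-x_0|\le\eta}P<\zeta^*\}$. For small $\eta$ and $\eps$ the inductive properties are preserved. Alternating the sign of $\xi(w^*)$ and using Lemma \ref{iterate} completes the proof of Theorem \ref{T2}. \qed

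\section{Proof of Proposition \ref{P3}}\label{proofcirc}

Choose a spanning tree of $G$. One of the remaining edges closes a cycle with circulation $\varkappa\ne0$. Place a window $[a,b]$ in that edge. Place a window in each of the other edges outside the spanning tree, and let $\chi\ge0$ be smooth and positive exactly in the interiors of these other windows. We use the coordinate of Appendix \ref{prelim} on each edge separately.

Let $\psi_a,\psi_b$ solve $\A\phi=M\chi\phi$ on $G\setminus(a,b)$, with the vertex conditions and with values $(1,0)$ and $(0,1)$ at $(a,b)$. They take values in $[0,1]$, are convex on each edge, and satisfy \eqref{current}. By convexity they are uniformly Lipschitz near $\operatorname{supp}\chi$, and $M\int\chi\phi$ is bounded. So they tend to zero on $\operatorname{supp}\chi$ as $M\to\infty$.

On the tree obtained by deleting the interiors of all windows, they consequently converge in $C^1$ to harmonic functions. This tree has a symmetrizing weight, whose continuations across $[a,b]$ from the two sides differ by the factor $e^{\pm\varkappa}$. Green's formula gives $J(b)/J(a)\to e^{\pm\varkappa}\ne1$.

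Fix a large $M$. For small $\omega$, the equation $\A\psi-M\chi\psi=i\omega\psi$ on $G\setminus(a,b)$, with $\psi(a)=i$ and $\psi(b)=1$, has a unique solution, which depends continuously on $\omega$. If $\omega\ne0$ is small and has the sign of $J(b)-J(a)$, then Lemma \ref{fill} applies. The function $z=\operatorname{Re}(e^{i\omega t}\psi)$ solves $z_t=\A z+(c-M\chi)z$ on $G$, and $z(b,t)=\cos\omega t$. The substitution of Section \ref{shift} turns it into a positive periodic solution of {\bf (IBVP)}. \qed

\end{appendices}

\begin{thebibliography}{99}
\bibitem{AS} A. A. Agrachev and Yu. L. Sachkov, \emph{Control Theory from the Geometric Viewpoint}, Springer, 2004.
\bibitem{DLPZ} Y. Du, B. Lou, R. Peng and M. Zhou, The Fisher-KPP equation over simple graphs: varied persistence states in river networks, \emph{J. Math. Biol.} 80 (2020).
\bibitem{HR} J. K. Hale and G. Raugel, Convergence in gradient-like systems with applications to PDE, \emph{Z. Angew. Math. Phys.} 43 (1992).
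\bibitem{H} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981, Chapter 6.
\bibitem{JPS} Y. Jin, R. Peng and J. Shi, Population dynamics in river networks, arXiv:1904.07395.
\bibitem{MP} R. Marangell and D. E. Pelinovsky, Selection of the ground state on a compact metric graph, arXiv:2508.05986.
\bibitem{M} H. Matano, Convergence of solutions of one-dimensional semilinear parabolic equations, \emph{J. Math. Kyoto Univ.} 18 (1978).
\bibitem{MJ} H. Matano and S. Jimbo, Front propagation on a general metric graph, arXiv:2505.24418.
\bibitem{NP} A. Novick-Cohen and R. L. Pego, Stable patterns in a viscous diffusion equation, \emph{Trans. Amer. Math. Soc.} 324 (1991).
\bibitem{PR} P. Pol\'a\v cik and K. P. Rybakowski, Nonconvergent bounded trajectories in semilinear heat equations, \emph{J. Differential Equations} 124 (1996).
\bibitem{PS} P. Pol\'a\v cik and F. Simondon, Nonconvergent bounded solutions of semilinear heat equations on arbitrary domains, \emph{J. Differential Equations} 186 (2002).
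\bibitem{R} J. M. Ramirez, Population persistence under advection-diffusion in river networks, \emph{J. Math. Biol.} 65 (2012).
\bibitem{SCA} J. Sarhad, R. Carlson and K. E. Anderson, Population persistence in river networks, \emph{J. Math. Biol.} 69 (2014).
\bibitem{S} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, \emph{Ann. of Math.} 118 (1983).
\bibitem{SG} D. C. Speirs and W. S. C. Gurney, Population persistence in rivers and estuaries, \emph{Ecology} 82 (2001).
\bibitem{VI} A. Vanderbauwhede and G. Iooss, Center manifold theory in infinite dimensions, \emph{Dynamics Reported (N.S.)} 1, Springer, 1992.
\bibitem{V} O. Vasilyeva, Population dynamics in river networks: analysis of steady states, \emph{J. Math. Biol.} 79 (2019).
\bibitem{WSW} Y. Wang, J. Shi and J. Wang, Persistence and extinction of population in reaction-diffusion-advection model with strong Allee effect growth, \emph{J. Math. Biol.} 78 (2019).
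\bibitem{Z} T. I. Zelenyak, Stabilization of solutions of boundary value problems for a second order parabolic equation with one space variable, \emph{Differential Equations} 4 (1968).
\end{thebibliography}
\end{document}
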